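\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Lipschitz harmonic functions on line-like graphs\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos \& Wendland that the Lipschitz harmonic functions on a locally finite, recurrent graph quasi-isometric to $\R$ form a 2-dimensional space. The main step is that on any locally finite graph quasi-isometric to $\R$, any two such functions have a bounded non-trivial linear combination. This follows from the maximum principle after solving one linear equation in two unknowns.
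\end{abstract}

\section{Introduction}

Harmonic functions of slow growth are the main tool in Kleiner's proof \cite{Kle} of Gromov's polynomial growth theorem, and in its quantitative version due to Shalom \& Tao \cite{ShaTao}. This work drew attention to the real vector space $LH(G)$ of Lipschitz harmonic functions on a graph $G$. Here $h\colon V(G)\to\R$ is called \emph{harmonic} if its value at each vertex is the mean of its values at the neighbours, and \emph{Lipschitz} if its differences along edges are bounded.

Amir, Blachar, Gerasimova \& Kozma \cite{AGGK} showed that $\dim(LH(G))\geq2$ for every infinite, locally finite, vertex-transitive graph. For graphs with the large-scale shape of a line, Georgakopoulos \& Wendland had found the exact dimension, assuming neither symmetry nor bounded degrees:

\begin{theorem}[{\cite[Theorem~1.1]{GW}}]\label{main}
If a locally finite graph $G$ is recurrent and quasi-isometric to $\R$, then $\dim(LH(G))=2$.
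\end{theorem}

The purpose of this note is to give a simpler, self-contained proof.

The upper bound is obtained in \cite{GW} by studying the net flow between the two ends of $G$. One shows that a non-constant $h\in LH(G)$ is unbounded in both directions, and then that it tends to $+\infty$ at one end and to $-\infty$ at the other. It follows that the cut defined by the sign of $h$ is finite, and comparing it with a fixed cut shows that the net flow of $h$ is non-zero. We replace this whole analysis by the following fact, whose proof takes a few lines and involves no flows, cuts, ends or recurrence.

\begin{lemma}\label{key}
Let $G$ be a locally finite graph quasi-isometric to $\R$, and let $f,g\in LH(G)$. Then $af+bg$ is bounded for some $(a,b)\neq(0,0)$.
\end{lemma}

The reason is that a long segment of $G$ has, up to bounded distance, just two boundary points. Some combination of $f$ and $g$ takes the same value at both, and the maximum principle then keeps it almost constant on the entire segment.

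\medskip
Bounding the dimension of a space of harmonic functions by imposing a few linear conditions is a familiar strategy, see Colding \& Minicozzi \cite{ColMin} and Kleiner \cite{Kle}. The closest argument that we know is due to Hua \& M\"unch \cite[Theorem~5.2]{HuaMun}. Working on 2-ended graphs of non-negative Ollivier curvature, they also combine the maximum principle with the compactness of a sphere of coefficients. Their combinations vanish on the whole boundary of a segment, so their bound depends on the size of that boundary. We impose a single condition and let the Lipschitz property control the rest of the boundary. The use of separators of bounded diameter together with the maximum principle, and of a Liouville theorem, comes from \cite{GW}.

For the lower bound we claim no new idea. We shorten the construction of \cite[Proposition~3.1]{GW}, keeping its level-set estimate \cite[Proposition~3.9]{GW} but working directly with solutions of a Dirichlet problem, as is customary on manifolds \cite{LiTam}. This removes the need to build currents and to integrate them.

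\section{Preliminaries}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with graph distance $d$, and $x\sim y$ means $xy\in E$. For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ that have a neighbour in $W$. A set $X\subseteq V$ has \emph{finite boundary} if only finitely many edges join $X$ to $V\setminus X$.

A function $u\colon V\to\R$ is \emph{harmonic on $W$} if $\sum_{y\sim v}(u(v)-u(y))=0$ for all $v\in W$. It is \emph{1-Lipschitz} if $|u(x)-u(y)|\leq1$ on every edge $xy$, or equivalently, if $|u(x)-u(y)|\leq d(x,y)$ for all $x,y\in V$. We call $G$ \emph{recurrent} if simple random walk on $G$ almost surely visits every vertex, from any starting point.

Finally, $G$ is \emph{quasi-isometric to $\R$} if there are a map $q\colon V\to\R$ and constants $M\geq1$, $A\geq0$ such that
\[
M^{-1}d(x,y)-A\;\leq\;|q(x)-q(y)|\;\leq\;M\,d(x,y)+A\qquad(x,y\in V),
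\]
and for each $t\in\R$ there is a vertex $v_t$ with $|q(v_t)-t|\leq A$. These conditions force a graph to be infinite and connected, so our standing assumptions lose no generality. In this situation we define the \emph{segments} $W_n:=\{v\in V : |q(v)|\leq n\}$, which increase to $V$, and we set $D:=M(M+3A)$.

\begin{proposition}\label{geom}
Each $W_n$ is finite, and each $x\in N(W_n)$ is within distance $D$ of $v_n$ or $v_{-n}$.
\end{proposition}
\begin{proof}
The set $W_n$ has bounded diameter, so it is finite. Since $q$ changes by at most $M+A$ along an edge, $q(x)$ is within $M+A$ of some $t\in\{n,-n\}$. Thus $|q(x)-q(v_t)|\leq M+2A$, whence $d(x,v_t)\leq D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

As in \cite{GW}, the lower bound needs only that $G$ has more than one end, which we phrase as follows.

\begin{proposition}\label{exist}
Suppose that $X\subset V$ has finite boundary, and that $X$ and $V\setminus X$ are both infinite. Then $LH(G)$ contains a non-constant function.
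\end{proposition}

\subsection{Harmonic function basics}

We use two textbook facts, see e.g.\ \cite{LyoPer}, and recall their proofs.

\begin{proposition}[Maximum principle]\label{max}
Let $W\subset V$ be finite. If $u$ is harmonic on $W$ and $\alpha\leq u\leq\beta$ on $N(W)$, then $\alpha\leq u\leq\beta$ on $W$. Moreover, every function on $V\setminus W$ extends to a function harmonic on $W$.
\end{proposition}
\begin{proof}
If the maximum of $u$ over $W\cup N(W)$ exceeded $\beta$, then the vertices of $W$ attaining it would form a finite non-empty set closed under taking neighbours. This is impossible as $G$ is infinite and connected. The lower bound is symmetric. The extension problem is a square linear system, and by the first part its homogeneous version has only the zero solution.
\end{proof}

\begin{proposition}[Liouville property]\label{liou}
If $G$ is recurrent, then every bounded harmonic function $h$ on $G$ is constant.
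\end{proposition}
\begin{proof}
Along a random walk from $x$, the values of $h$ form a bounded martingale. Stopping at the first visit to $y$ gives $h(x)=h(y)$.
\end{proof}

\subsection{Existence of Lipschitz harmonic functions}

For $u\colon V\to\R$ and a set $Y$ with finite boundary, put
\[
\Phi(u,Y):=\sum_{x\in Y,\ y\notin Y,\ x\sim y}\bigl(u(x)-u(y)\bigr).
\]
Adding a vertex $v$ to $Y$ changes this sum by $\sum_{y\sim v}(u(v)-u(y))$. Hence $\Phi(u,Y)$ is unaffected by adding or removing finitely many vertices at which $u$ is harmonic.

\begin{proof}[Proof of Proposition~\ref{exist}]
Fix $o\in V$, and let $B_n$ be the ball of radius $n$ around $o$. By Proposition~\ref{max}, there is $u_n\colon V\to[0,1]$ which is harmonic on $B_n$ and equals the indicator function of $X$ outside $B_n$. Let $I_n:=\Phi(u_n,X)$.

Consider any edge $xy$ with $u_n(x)>u_n(y)$. Such edges exist, because $u_n$ takes both values $0$ and $1$. As $0\leq u_n(y)<1$, the set $Y:=\{v : u_n(v)>u_n(y)\}$ agrees with $X$ outside $B_n$. All terms of $\Phi(u_n,Y)$ are positive, and the edge $xy$ contributes one of them, so
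\begin{equation}\label{level}
0<u_n(x)-u_n(y)\leq\Phi(u_n,Y)=\Phi(u_n,X)=I_n.
\end{equation}
Thus $g_n:=(u_n-u_n(o))/I_n$ is 1-Lipschitz, vanishes at $o$, is harmonic on $B_n$, and has $\Phi(g_n,X)=1$. Since $|g_n(v)|\leq d(o,v)$, a subsequence converges pointwise. Its limit $g$ is 1-Lipschitz and harmonic. It is non-constant because the finite sum $\Phi(g,X)$ equals $1$.
\end{proof}

\subsection{Upper bounding $\dim(LH(G))$}

\begin{proof}[Proof of Lemma~\ref{key}]
After rescaling, $f$ and $g$ are 1-Lipschitz. For each $n$, choose $a_n,b_n\in\R$ with $|a_n|+|b_n|=1$ such that $h_n:=a_nf+b_ng$ satisfies
\[
h_n(v_n)=h_n(v_{-n}).
\]
This is possible, since it is one homogeneous linear equation in two unknowns. Call the common value $c_n$. As $h_n$ is 1-Lipschitz, Proposition~\ref{geom} gives $|h_n-c_n|\leq D$ on $N(W_n)$, and the maximum principle extends this bound to $W_n$. Therefore
\begin{equation}\label{osc}
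|h_n(x)-h_n(y)|\leq 2D\qquad\text{for all }x,y\in W_n.
\end{equation}
Along a subsequence, $(a_n,b_n)$ converges to some $(a,b)$ with $|a|+|b|=1$. Any two vertices $x,y$ lie in $W_n$ for all large $n$, so \eqref{osc} passes to the limit: $h:=af+bg$ satisfies $|h(x)-h(y)|\leq2D$ for all $x,y\in V$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $X:=\{v : q(v)>0\}$ and its complement are infinite, since $q$ is unbounded in both directions. Every edge between them has both end-vertices in the finite set $W_{\lceil M+A\rceil}$. So Proposition~\ref{exist} provides a non-constant $g\in LH(G)$.

Now let $f\in LH(G)$. By Lemma~\ref{key} and Proposition~\ref{liou}, the function $af+bg$ is constant for some $(a,b)\neq(0,0)$. We have $a\neq0$ because $g$ is non-constant. Hence $\{1,g\}$ is a basis of $LH(G)$.
\end{proof}

Recurrence entered only through Proposition~\ref{liou}. Without it, Lemma~\ref{key} still says that the bounded harmonic functions have codimension at most 1 in $LH(G)$.

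\section{A consequence for vertex-transitive graphs}

The applications of Theorem~\ref{main} to edge-colourings and connective constants of 2-ended vertex-transitive graphs in \cite[Section~4]{GW} rest on the following property. It is derived there by comparing flows through cuts, but this comparison can also be avoided.

\begin{corollary}
Let $G$ be as in Theorem~\ref{main}, let $g\in LH(G)$ be non-constant, and let $z$ be an automorphism of $G$. Then $g\circ z-g$ or $g\circ z+g$ is constant.
\end{corollary}
\begin{proof}
Theorem~\ref{main} gives $g\circ z=ag+b$ for some $a,b\in\R$. The supremum of the differences along edges is finite, positive, and the same for $g$ and $g\circ z$. Thus $|a|=1$.
\end{proof}

\section{Further problems}

Suppose that the edges of $G$ carry positive conductances, with harmonicity and recurrence defined accordingly. The proof of the upper bound $\dim(LH(G))\leq2$ is unchanged. If the conductances are bounded away from $0$, then the lower bound survives too, as \eqref{level} only loses a constant factor.

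In general the lower bound fails. On the 2-way infinite path with conductance $1/(1+|k|)$ on the edge $\{k,k+1\}$, which is recurrent, the increments of a harmonic function are proportional to $1+|k|$. So only the constant ones are Lipschitz.

\begin{problem}
For which recurrent choices of conductances on a locally finite graph quasi-isometric to $\R$ is there a non-constant Lipschitz harmonic function?
\end{problem}

\end{document}
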